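\documentclass[twoside,a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\proten}{{\widehat{\otimes}}}
\newcommand{\wap}{\operatorname{WAP}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Dual Banach algebras: injective biduals and amenability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an Arens regular Banach algebra which is not amenable, or even
weakly amenable, although its bidual is Connes-amenable. This settles a
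problem which goes back to Runde's first paper on dual Banach algebras.
The bidual is injective in the sense of Daws, but it is not generated by its
amenable subalgebras, and it has no normal virtual diagonal. Thus the theorems
of Haagerup, Connes and Effros on injective von Neumann algebras all fail for
a single commutative algebra of operators on a uniformly convex space.
We then find a condition on the bidual which does work: an algebra of
operators on a uniformly convex space is amenable if and only if its bidual
has a boundedly weak$^*$-dense amenable subalgebra.
\end{abstract}

{\small\noindent
\emph{Keywords:} dual Banach algebra, Connes-amenability, injectivity,
Arens regularity, virtual diagonal}

{\small\noindent
2020 \emph{Mathematics Subject Classification:}
46H25, 47L10 (primary), 43A15, 46J10, 46L10, 46M18.}

\section{Introduction}

A C$^*$-algebra is amenable exactly when its bidual is an injective von
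Neumann algebra. One implication is due to Connes \cite{Connes2} and the other
to Haagerup \cite{Haa}. Behind the latter lies the theorem of Connes
\cite{Connes1} that an injective von Neumann algebra with separable predual is
generated by an increasing sequence of finite-dimensional subalgebras, and so
by an amenable subalgebra. Injectivity is also equivalent to a weak$^*$
version of amenability, and to the existence of a normal virtual diagonal;
Effros \cite{Eff} proved directly that these last two conditions agree.
A basic problem in the theory of dual Banach algebras is to decide whether
these results need a Hilbert space and an involution. We shall show that none
of them extends to general dual Banach algebras, and we shall then give a
substitute for Haagerup's theorem.

Our notation is that of \cite{Daws}, and \cite{Dales} and \cite{RundeBook} are
our general references. Thus $E'$ is the dual of a Banach space $E$, the
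canonical embedding is $\kappa_E:E\rightarrow E''$ (it will usually be
omitted), $\mc B(E)$ is the algebra of bounded operators on $E$, and $\proten$
is the projective tensor product. We call a bounded bilinear form on $E$
\emph{weakly compact} if the associated operator $E\rightarrow E'$ is.
A Banach algebra $\mc A$ is \emph{Arens regular} if the form
$(a,b)\mapsto\ip{\mu}{ab}$ is weakly compact for each $\mu\in\mc A'$.
The product then extends to a separately weak$^*$-continuous product on
$\mc A''$; that is, $\mc A''$ is a \emph{dual Banach algebra}.

The algebra $\mc A$ is \emph{amenable} if all bounded derivations from $\mc A$
into dual bimodules are inner, and \emph{weakly amenable} if this holds for the
bimodule $\mc A'$. Let $\Delta:\mc A\proten\mc A\rightarrow\mc A$ be the
product map. By \cite{John}, amenability is equivalent to the existence of an
\emph{approximate diagonal}, which is a bounded net $(d_\gamma)$ in
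$\mc A\proten\mc A$ with $a\cdot d_\gamma-d_\gamma\cdot a\rightarrow0$ and
$a\Delta(d_\gamma)\rightarrow a$ for $a\in\mc A$. It is also equivalent to the
existence of a \emph{virtual diagonal}, which is $N\in(\mc A\proten\mc A)''$
with $a\cdot N=N\cdot a$ and $a\cdot\Delta''(N)=a$ for $a\in\mc A$.
A dual bimodule $E'$ over a dual Banach algebra $\mc M$ is \emph{normal} if the
maps $a\mapsto a\cdot\xi$ and $a\mapsto\xi\cdot a$ are weak$^*$-continuous for
each $\xi\in E'$. We say that $\mc M$ is \emph{Connes-amenable} if all
weak$^*$-continuous derivations into such bimodules are inner.

Runde \cite{Runde1} showed that the bidual of an amenable, Arens regular
algebra is Connes-amenable, and took up the converse:
\begin{quote}
\emph{If $\mc A$ is Arens regular and $\mc A''$ is Connes-amenable, must
$\mc A$ be amenable?}
\end{quote}
He proved that this is so when $\mc A$ is an ideal in $\mc A''$, and Daws
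\cite{DawsBidual} proved it for a class of weighted semigroup algebras.
In \cite{Daws}, Daws showed that Connes-amenability is equivalent to a form of
injectivity. By \cite[Theorem~6.13 and Proposition~6.15]{Daws}, the hypothesis
above says that every representation $\pi$ of $\mc A$ on a reflexive space $E$
has a \emph{quasi-expectation}, that is, a bounded projection of $\mc B(E)$
onto the commutant $\pi(\mc A)^c$ which is a $\pi(\mc A)^c$-bimodule map.
So the question is whether amenability can be detected in this way on
reflexive spaces, in the most favourable case, when every functional is a
coefficient of such a representation. For the enveloping algebra
$\wap(\mc A')'$ of a general Banach algebra, see Choi, Samei and Stokke
\cite{CSS}.

The answer is negative. In Theorem~\ref{main} we give a separable, unital,
commutative, semisimple algebra $\mc A$ of operators on a uniformly convex
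space such that $\mc A''$ is Connes-amenable, while $\mc A$ is not weakly
amenable. In Theorem~\ref{connes} we show that all the amenable subalgebras of
$\mc A''$ lie in one proper weak$^*$-closed subalgebra, and that $\mc A''$ has
no normal virtual diagonal. Connes-amenable algebras without normal virtual
diagonals were first found by Runde \cite{Runde2}. His examples are
non-commutative, and each contains a weak$^*$-dense amenable group algebra.

Our algebra consists of functions on $\mathbb T\times\Omega$, where $\Omega$ is
a Cantor group, and the outer derivation is differentiation along $\mathbb T$.
To approximate the diagonal of $\mathbb T\times\mathbb T$, one needs functions
of high frequency and bounded norm, and these would usually make the derivation
unbounded. We let the functions of frequency about $2^n$ rotate in a direction
$\epsilon_n(\omega)=\pm1$ which is almost uncorrelated with the unit ball of
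the algebra, so that their large derivatives cancel on average. The cost is an
error term $2^{-n}\epsilon_n$ in the approximate diagonal, which does not tend
to zero in norm. However, these error terms form a weakly unconditionally
Cauchy series, and so they disappear in every normal module.

In the final section, we show that an algebra $\mc A$ with Arens regular bidual
is amenable if and only if $\mc A''$ has an amenable subalgebra which is
boundedly weak$^*$-dense (Theorem~\ref{positive}). So, for algebras of
operators on uniformly convex spaces, amenability is indeed a property of the
dual Banach algebra $\mc A''$, but this property is strictly stronger than
injectivity.

\section{Algebras on uniformly convex spaces}

We first describe a class of algebras in which Arens regularity is automatic.

\begin{definition}
A \emph{UC-algebra} is a Banach algebra which is isomorphic to a closed
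subalgebra of $\mc B(E)$ for some uniformly convex Banach space $E$.
\end{definition}

The next result is essentially known. The ultrapower argument is from
\cite{DawsArens}, and the treatment of quotients is that of Cole and Bernard
(see \cite{LeM}). We use the facts that the modulus of convexity does not
decrease on passing to subspaces, quotients or ultrapowers, and that for
$1<p<\infty$, an $\ell^p$-sum of spaces with a common modulus of convexity is
uniformly convex \cite{Day}.

\begin{proposition}\label{uc}
Let $\mc A$ be a UC-algebra. Then $\mc A$ is Arens regular, and $\mc A''$ and
all quotients of $\mc A$ by closed ideals are UC-algebras.
\end{proposition}
\begin{proof}
Suppose that $\mc A\subseteq\mc B(E)$, and let $\mc A$ act diagonally on
$\ell^2(E)$. The functionals $a\mapsto\ip{\lambda}{a\cdot x}$, with $x$ and
$\lambda$ in the unit balls of $\ell^2(E)$ and its dual, form an absolutely
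convex norming set. This set is therefore weak$^*$-dense in the unit ball of
$\mc A'$. So for each $\mu$ in this ball, there are an ultrapower $F_\mu$ of
$\ell^2(E)$, and $x_\mu\in F_\mu$ and $\lambda_\mu\in F_\mu'$ of norm at most
one, with
\[ \ip{\mu}{a}=\ip{\lambda_\mu}{a\cdot x_\mu}\qquad(a\in\mc A). \]
The form $(a,b)\mapsto\ip{\mu}{ab}$ factors through the reflexive space
$F_\mu$, so $\mc A$ is Arens regular.

Let $F$ be the $\ell^2$-sum of the spaces $F_\mu$, which is uniformly convex.
The coefficient map $F'\proten F\rightarrow\mc A'$ is surjective. Its adjoint
$\mc A''\rightarrow\mc B(F)$ is hence bounded below. This adjoint is a
homomorphism, as it is weak$^*$-continuous and extends the action of $\mc A$.

Finally, let $\mc I$ be a closed ideal, and let $\mu$ be in the unit ball of
$\mc I^\perp$. Then $\mc A/\mc I$ acts contractively on
\[ \overline{\mathbb Cx_\mu+\mc A\cdot x_\mu}\,\big/\,
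\overline{\mc I\cdot x_\mu}. \]
As $\lambda_\mu$ vanishes on $\mc I\cdot x_\mu$, the functional $\mu$ is a
coefficient of this action, given by vectors of norm at most one. So
$\mc A/\mc I$ is represented isometrically on the $\ell^2$-sum of these spaces.
\end{proof}

\section{Pseudofunctions and bent functions}

Here we construct the random signs which will be needed later. They are
functions on a Cantor group, but when tested against a certain algebra on that
group, they behave as if they were independent of it. This rests on the
familiar fact that a unimodular function with a flat Fourier transform is a
poor multiplier of $\ell^p$ when $p\neq2$.

For $k\geq1$, define $n(k)\geq0$ by $2^{n(k)}\leq k<2^{n(k)+1}$. Let $I$ be the
disjoint union of $\{n:n\geq0\}$ and $\{(k,j):k,j\geq1\}$. We say that the index
$n$ has \emph{level} $n$, and that the index $(k,j)$ has \emph{level} $n(k)$.
Choose positive integers $(l_\alpha)_{\alpha\in I}$ such that, with
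$\eta_\alpha=2^{-l_\alpha/2}$,
\begin{equation}\label{params}
\sum_{\operatorname{level}(\alpha)\geq n}\eta_\alpha\leq8^{-n}\quad(n\geq0),
\qquad \sum_{j\geq1}2^{-j}\,2^{l_{(k,j)}}<\infty\quad(k\geq1).
\end{equation}
For example, take $l_{(k,j)}=L_k+\lceil j/2\rceil$, with the integers $L_k$ and
$l_n$ sufficiently large.

Let $\Omega_\alpha=\mathbb Z_2\times\mathbb Z_2^{l_\alpha}\times
\mathbb Z_2^{l_\alpha}$, and define
\[ r_\alpha:\Omega_\alpha\rightarrow\{\pm1\};\quad
r_\alpha(x_0,x,x')=(-1)^{x_0+x\cdot x'}. \]
This is a character times the standard bent function of Rothaus \cite{Rot}.
It has mean zero, and it has exactly $4^{l_\alpha}$ non-zero Fourier
coefficients, all of modulus $2^{-l_\alpha}$. Hence
\begin{equation}\label{bent}
\|\hat r_\alpha\|_{\ell^1}=2^{l_\alpha},\qquad
\|\hat r_\alpha\|_{\ell^4}=\eta_\alpha.
\end{equation}

Let $\Omega=\prod_\alpha\Omega_\alpha$, let $\Gamma$ be the group of characters
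of $\Omega$, and let $A(\Omega)\cong\ell^1(\Gamma)$ be the Fourier algebra.
All compact groups will carry their Haar probability measures. We regard the
$r_\alpha$ as functions on $\Omega$, where they are independent random signs.

For $a\in A(\Omega)$, let $\|a\|_{\mc P}$ be the norm of convolution by $\hat a$
on $\ell^{4/3}(\Gamma)$, and let $\mc P$ be the completion, the algebra of
\emph{$4/3$-pseudofunctions}. Each character has norm one in $\mc P$. By duality
and the Riesz--Thorin theorem, $\|a\|_\infty\leq\|a\|_{\mc P}$, so members of
$\mc P$ define continuous functions on $\Omega$. Applying the convolution
operator to a point mass gives $\|\hat a\|_{\ell^{4/3}}\leq\|a\|_{\mc P}$.
For a finite set $K\subseteq I$, let $r_K=\prod_{\alpha\in K}r_\alpha$. Its
Fourier transform is the tensor product of the $\hat r_\alpha$, so by
(\ref{bent}) and H\"older's inequality,
\begin{equation}\label{holder}
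\Big|\int_\Omega a\,r_K\,d\omega\Big|\leq\|a\|_{\mc P}
\prod_{\alpha\in K}\eta_\alpha\qquad(a\in\mc P).
\end{equation}

Let $S=\{\pm1\}^I$ and $r(\omega)=(r_\alpha(\omega))_\alpha\in S$. For $n\geq0$,
$\omega\in\Omega$ and $s\in S$, let $r^{(n)}(\omega,s)\in S$ agree with
$r(\omega)$ at the indices of level less than $n$, and with $s$ at the others.

\begin{lemma}\label{replace}
Let $H:S\rightarrow\mc P$ be continuous, and let $n\geq0$. Then
\[ \Big|\int_\Omega H(r(\omega))(\omega)\,d\omega-
\int_\Omega\int_S H\big(r^{(n)}(\omega,s)\big)(\omega)\,ds\,d\omega\Big|
\leq3\cdot8^{-n}\sup_{s\in S}\|H(s)\|_{\mc P}. \]
\end{lemma}
\begin{proof}
By uniform approximation, it is enough to treat the case when $H$ depends only
on the coordinates in a finite set $J\subseteq I$. For $J'\subseteq J$, the
average of $H(s)(\omega)$ over those $s$ which agree with $r(\omega)$ on $J'$ is
\[ \int_S H(s)(\omega)\prod_{\alpha\in J'}\big(1+s_\alpha r_\alpha(\omega)\big)
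\,ds=\sum_{K\subseteq J'}\int_S s_K\,H(s)(\omega)\,r_K(\omega)\,ds, \]
where $s_K=\prod_{\alpha\in K}s_\alpha$. Apply this with $J'=J$, and with $J'$
the set of indices in $J$ of level less than $n$. The difference which we must
estimate is then
\[ \sum_K\int_S s_K\Big(\int_\Omega H(s)\,r_K\,d\omega\Big)\,ds, \]
summed over those $K\subseteq J$ which contain an index of level at least $n$.
By (\ref{params}),
\[ \sum_K\prod_{\alpha\in K}\eta_\alpha\leq
8^{-n}\prod_{\alpha\in I}(1+\eta_\alpha)\leq8^{-n}\exp(1), \]
and the result follows from (\ref{holder}).
\end{proof}

\section{A function algebra with a derivation}

Our algebra will be a quotient of an algebra of differentiable,
$\mc P$-valued functions of infinitely many variables. Let
$\mathbb T=\mathbb R/2\pi\mathbb Z$, and let
\[ Y=\prod_{k\geq0}\mathbb T\times\prod_{n\geq0}\{\pm1\}, \]
with coordinates $\theta_k\in\mathbb T$ and $\sigma_n\in\{\pm1\}$. Let $\mc T$
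be the linear span of the characters of $Y\times\Omega$, viewed as an algebra of
functions $Y\rightarrow\mc P$. On $\mc T$, let
$\partial_k=\partial/\partial\theta_k$, let $\mathbb E_k$ be the operator which
averages over $\theta_k$, and let $\tau_n$ be the automorphism which changes the
sign of $\sigma_n$. For $f\in\mc T$, define
\begin{align*}
\|f\|_{(0)}&=\sup_{y\in Y}\|f(y)\|_{\mc P},\\
\|f\|_{(1)}&=\|f\|_{(0)}+\sup_{n\geq0}2^n\|f-\tau_nf\|_{(0)},\\
\|f\|_{(2)}&=\|f\|_{(1)}+\Big(\sum_{k\geq0}\|\partial_kf\|_{(1)}^2\Big)^{1/2}.
\end{align*}
These are algebra norms, by the Leibniz rule and the identity
\[ fg-\tau_n(fg)=f(g-\tau_ng)+(f-\tau_nf)\tau_ng. \]
Let $\mc C_0$, $\mc C_1$ and $\mc C_2$ be the respective completions. There are
natural contractive homomorphisms $\mc C_2\rightarrow\mc C_1\rightarrow\mc C_0$.
Rotations of $\theta_k$ are isometric for $\|\cdot\|_{(1)}$, so rotation through
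an angle $u\in[-\pi,\pi]$ moves $f$ a distance of at most
$|u|\,\|\partial_kf\|_{(1)}$. Averaging over $u$ gives
\begin{equation}\label{poincare}
\|f-\mathbb E_kf\|_{(1)}\leq\pi\|\partial_kf\|_{(1)}\qquad(f\in\mc T).
\end{equation}

\begin{lemma}\label{c_uc}
Each of $\mc C_0$, $\mc C_1$ and $\mc C_2$ is a UC-algebra.
\end{lemma}
\begin{proof}
Let $E_0$ be the $\ell^{4/3}$-sum of copies of $\ell^{4/3}(\Gamma)$ indexed by
the points of $Y$. Then $\mc C_0$ has an obvious isometric representation
$\pi_0$ on $E_0$. Next, let
\[ \pi_1(f)=\bigoplus_{n\geq0}\begin{pmatrix}
\pi_0(f)&2^n\pi_0(f-\tau_nf)\\0&\pi_0(\tau_nf)\end{pmatrix}\qquad(f\in\mc T), \]
acting on an $\ell^{4/3}$-sum $E_1$ of copies of $E_0$. This is a
representation, and $\|\pi_1(f)\|$ is equivalent to $\|f\|_{(1)}$.
Finally, on the uniformly convex space $\ell^{4/3}(E_1)\oplus_2\ell^4(E_1)$, let
\[ \pi_2(f)=\begin{pmatrix}
\bigoplus_k\pi_1(f)&\bigoplus_k\pi_1(\partial_kf)\\
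0&\bigoplus_k\pi_1(f)\end{pmatrix}\qquad(f\in\mc T). \]
This is again a representation. As $3/4-1/4=1/2$, a diagonal operator
$\bigoplus_kT_k$ from $\ell^4(E_1)$ to $\ell^{4/3}(E_1)$ has norm
$(\sum_k\|T_k\|^2)^{1/2}$. So $\|\pi_2(f)\|$ is equivalent to $\|f\|_{(2)}$.
\end{proof}

For $t\in\mathbb T$ and $s\in S$, let $y(t,s)\in Y$ be the point with coordinates
\[ \theta_0=t,\qquad
\theta_k=\pi\sum_{j\geq1}2^{-j}s_{(k,j)}+k\,s_{n(k)}\,t\quad(k\geq1),\qquad
\sigma_n=s_n\quad(n\geq0). \]
This depends continuously on $(t,s)$, so we have a contractive homomorphism
\[ R:\mc C_2\rightarrow C(\mathbb T\times\Omega);\quad
(Rf)(t,\omega)=f\big(y(t,r(\omega))\big)(\omega). \]

\begin{definition}\label{the_algebra}
Let $\mc A=R(\mc C_2)$, with the quotient norm of $\mc C_2/\ker R$.
\end{definition}

Until the end of Section~\ref{sec_inj}, $\mc A$ denotes this algebra. It is
separable, unital and commutative, and it is semisimple, being an algebra of
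functions. By Lemma~\ref{c_uc} and Proposition~\ref{uc}, it is a UC-algebra,
and so is Arens regular. We single out the elements
\[ z=R(e^{i\theta_0}),\qquad u_k=R(e^{i\theta_k})\quad(k\geq1),\qquad
\epsilon_n=R(\sigma_n)\quad(n\geq0). \]
Thus $z(t,\omega)=e^{it}$ and $\epsilon_n(t,\omega)=r_n(\omega)$. Each
$\chi\in\Gamma$ has norm one in $\mc C_2$, so $A(\Omega)$ is contractively
contained in $\mc A$, as an algebra of functions which do not depend on $t$.

\begin{lemma}\label{elements}
The following hold.
\begin{enumerate}
\item The elements $z^{\pm1}$ and $u_k^{\pm1}$ have norm at most $2$.
\item For each finitely supported sequence of scalars $(c_n)$, we have
$\|\sum_nc_n2^{-n}\epsilon_n\|\leq4\max_n|c_n|$.
\item Each $\epsilon_n$ is in $A(\Omega)$, and for $k\geq1$ there is an
invertible $\zeta_k\in A(\Omega)$ with
\[ u_k=\zeta_k\Big(\frac{1+\epsilon_{n(k)}}2\,z^k
+\frac{1-\epsilon_{n(k)}}2\,z^{-k}\Big). \]
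\item As a Banach algebra, $\mc A$ is generated by $\Gamma$, $z$ and $z^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\|e^{\pm i\theta_k}\|_{(2)}=2$, which gives (1). For (2), let
$f=\sum_nc_n2^{-n}\sigma_n$. Then $\|f\|_{(0)}\leq2\max_n|c_n|$, while
$2^n\|f-\tau_nf\|_{(0)}=2|c_n|$ and $\partial_kf=0$ for all $n$ and $k$.
For (3), take
\[ \zeta_k=\exp\Big(i\pi\sum_{j\geq1}2^{-j}r_{(k,j)}\Big); \]
the series converges in $A(\Omega)$ by (\ref{params}) and (\ref{bent}).
Finally, $\mc A$ is generated by $\Gamma$ and the elements $z^{\pm1}$,
$u_k^{\pm1}$ and $\epsilon_n$. So (4) follows from (3) and the corresponding
formula for $u_k^{-1}$.
\end{proof}

\begin{proposition}\label{derivation}
There is a weakly compact derivation $D:\mc A\rightarrow\mc A'$ with
$\ip{D(z)}{z^{-1}}=i$ and $\ip{D(b)}{a}=-\ip{D(a)}{b}$ for $a,b\in\mc A$.
\end{proposition}
\begin{proof}
For $f,g\in\mc T$, let
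\[ \mu(f)=\int_{\mathbb T\times\Omega}Rf,\qquad
\Psi(f,g)=\int_{\mathbb T\times\Omega}Rf\,\frac{\partial(Rg)}{\partial t}. \]
By the chain rule,
\begin{equation}\label{chain}
\Psi(f,g)=\mu(f\,\partial_0g)+\sum_{k\geq1}k\,
\mu\big(\sigma_{n(k)}f\,\partial_kg\big),
\end{equation}
where only finitely many terms are non-zero. We shall show that $\Psi$ extends
to a weakly compact form on $\mc C_2$.

For $n\geq0$, define
\[ \mu_n(f)=\int_{\mathbb T}\int_\Omega\int_S
f\big(y(t,r^{(n)}(\omega,s))\big)(\omega)\,ds\,d\omega\,dt\qquad(f\in\mc T). \]
Both $\mu$ and $\mu_n$ are contractive on $\mc C_0$. Lemma~\ref{replace},
applied for each $t$ to $H(s)=f(y(t,s))$, shows that
\begin{equation}\label{close}
|\mu(f)-\mu_n(f)|\leq3\cdot8^{-n}\|f\|_{(0)}.
\end{equation}
Now fix $t$ and $\omega$, and consider $y(t,r^{(n)}(\omega,s))$ as $s$ varies.
The coordinates $\theta_k$ with $k<2^n$, and $\sigma_m$ with $m<n$, are constant.
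The variables $\pi\sum_j2^{-j}s_{(k,j)}$ are uniformly distributed on
$\mathbb T$, and are independent of each other and of the signs $s_m$.
So the remaining coordinates are independent and uniformly distributed. Hence
\begin{equation}\label{invariance}
\mu_n\circ\tau_n=\mu_n,\qquad\mu_n\circ\partial_k=0\quad(k\geq2^n).
\end{equation}

For $k\geq1$ and $n=n(k)$, define functionals on $\mc T$ by
\[ \lambda_k(h)=k\,\mu_n(\sigma_nh),\qquad\nu_k(h)=k\,(\mu-\mu_n)(\sigma_nh). \]
By (\ref{close}),
\begin{equation}\label{nu}
\sum_{k\geq1}\|\nu_k\|_{\mc C_0'}\leq
\sum_{n\geq0}2^n\cdot2^{n+1}\cdot3\cdot8^{-n}=12.
\end{equation}
By the first part of (\ref{invariance}), and as $k<2^{n+1}$,
\begin{equation}\label{lambda}
|\lambda_k(h)|=\frac k2\,\big|\mu_n\big(\sigma_n(h-\tau_nh)\big)\big|
\leq2^n\|h-\tau_nh\|_{(0)}\leq\|h\|_{(1)}.
\end{equation}
By the second part, $\lambda_k$ vanishes on
$(\mathbb E_kf)\,\partial_kg=\partial_k((\mathbb E_kf)g)$. So (\ref{chain})
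becomes
\begin{equation}\label{split}
\Psi(f,g)=\mu(f\,\partial_0g)+\sum_{k\geq1}\nu_k(f\,\partial_kg)
+\sum_{k\geq1}\lambda_k\big((f-\mathbb E_kf)\,\partial_kg\big).
\end{equation}

Each $\partial_k$ is a contraction $\mc C_2\rightarrow\mc C_0$, and $\mc C_0$ is
Arens regular. By (\ref{nu}), the first two terms of (\ref{split}) therefore
make up a norm-convergent series of weakly compact forms on $\mc C_2$, and so
give a weakly compact form. For the last term, consider the operator
\[ L:\ell^2(\mc C_1)\rightarrow\ell^2(\mc C_1');\quad
L\big((h_k)_{k\geq1}\big)=(h_k\cdot\lambda_k)_{k\geq1}. \]
This is a contraction, by (\ref{lambda}). Its diagonal entries are weakly
compact, as $\mc C_1$ is Arens regular. The second adjoint $L''$ acts diagonally
on $\ell^2(\mc C_1'')$, and so takes its values in $\ell^2(\mc C_1')$.
Thus $L$ is weakly compact, by Gantmacher's theorem. By (\ref{poincare}) and the
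definition of $\|\cdot\|_{(2)}$, the maps $f\mapsto(f-\mathbb E_kf)_k$ and
$g\mapsto(\partial_kg)_k$ are bounded from $\mc C_2$ to $\ell^2(\mc C_1)$.
The last term of (\ref{split}) is obtained by composing these maps with $L$,
so it too is a weakly compact form on $\mc C_2$.

Thus $\Psi$ extends to a weakly compact form on $\mc C_2$. Integration by parts
in $t$ shows that $\Psi$ is antisymmetric. For fixed $g\in\mc T$, the integral
formula for $\Psi(f,g)$ holds for all $f\in\mc C_2$, by continuity. Hence, if
$f\in\ker R$, then $\Psi(f,g)=-\Psi(g,f)=0$, first for $g\in\mc T$ and then for
$g\in\mc C_2$. We may therefore define $D:\mc A\rightarrow\mc A'$ by
$\ip{D(Rg)}{Rf}=\Psi(f,g)$. As $R'DR$ is weakly compact, and $R$ is a quotient
map onto $\mc A$, we see that $D$ is weakly compact. The Leibniz rule gives
\[ \Psi(f,gh)=\Psi(fg,h)+\Psi(fh,g) \]
on $\mc T$, and hence on $\mc C_2$, so $D$ is a derivation. Finally,
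$\ip{D(z)}{z^{-1}}=\int_{\mathbb T}e^{-it}\,ie^{it}\,dt=i$.
\end{proof}

\section{Injectivity of the bidual}\label{sec_inj}

We now show that $\mc A$ comes close to having an approximate diagonal. We work
in the commutative Banach algebra $\mc A\proten\mc A$, in which
$a\cdot d-d\cdot a=(a\otimes1-1\otimes a)d$.

\begin{lemma}\label{diagonal}
There are bounded sequences $(d_n)$ and $(w_n)$ in $\mc A\proten\mc A$ such that:
\begin{enumerate}
\item $\Delta(d_n)=1$ for all $n$;
\item for each $\chi\in\Gamma$, we have $\chi\cdot d_n=d_n\cdot\chi$ for all
large $n$;
\item $\|z\cdot d_n-d_n\cdot z-2^{-n}\epsilon_n\cdot w_n\|\rightarrow0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Gamma$ as the union of an increasing sequence of finite subgroups
$\Gamma_m$, and let
\[ p_m=\frac1{|\Gamma_m|}\sum_{\chi\in\Gamma_m}\chi\otimes\chi^{-1}. \]
Then $\|p_m\|\leq1$, $\Delta(p_m)=1$, and $(\chi\otimes1-1\otimes\chi)p_m=0$ for
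$\chi\in\Gamma_m$. So the set
\[ \mc J=\{w\in\mc A\proten\mc A:\|p_mw\|\rightarrow0\} \]
is a closed ideal which contains $a\otimes1-1\otimes a$ for each
$a\in A(\Omega)$. We write $\equiv$ for congruence modulo $\mc J$.

Let $Z=z\otimes z^{-1}$ and $U_k=u_k\otimes u_k^{-1}$, so that $\|U_k\|\leq4$.
Fix $n$, let $k_0=2^n$ and $k_1=2^{n+1}-1$, and set
\[ v_n=2^{-n}\sum_{k=k_0}^{k_1}U_k,\qquad
P_\pm=\frac{1\pm\epsilon_n}2\otimes1. \]
Modulo $\mc J$, members of $A(\Omega)$ can be moved across the tensor sign.
Hence Lemma~\ref{elements}(3) gives $P_\pm U_k\equiv P_\pm Z^{\pm k}$ for
$k_0\leq k\leq k_1$. Summing the two geometric series, we find that
\[ P_+(Z-1)v_n\equiv2^{-n}P_+(ZU_{k_1}-U_{k_0}),\qquad
P_-(Z-1)v_n\equiv2^{-n}P_-(ZU_{k_0}-U_{k_1}). \]
Add these, and multiply by $1\otimes z$, to get
\begin{equation}\label{error}
\begin{split}
(z\otimes1-1\otimes z)v_n\equiv{}&2^{-n-1}(z\otimes1-1\otimes z)(U_{k_0}+U_{k_1})\\
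&+2^{-n-1}(\epsilon_n\otimes1)(z\otimes1+1\otimes z)(U_{k_1}-U_{k_0}).
\end{split}
\end{equation}
Choose $m\geq n$ so large that $p_m$ times the difference of the two sides of
(\ref{error}) has norm at most $2^{-n}$. Let
\[ d_n=p_mv_n,\qquad
w_n=\tfrac12\,p_m(z\otimes1+1\otimes z)(U_{k_1}-U_{k_0}). \]
Then $\|d_n\|\leq4$ and $\|w_n\|\leq16$, and (1) and (2) hold. The first term on
the right of (\ref{error}) has norm at most $16\cdot2^{-n}$, so (3) holds.
\end{proof}

\begin{theorem}\label{main}
There is a separable, unital, commutative, semisimple Banach algebra $\mc A$
such that:
\begin{enumerate}
\item $\mc A$ is isomorphic to a closed algebra of operators on a uniformly
convex space, and in particular is Arens regular;
\item $\mc A''$ is Connes-amenable, so that every representation of $\mc A$ on
a reflexive Banach space has a quasi-expectation;
\item $\mc A$ is not weakly amenable, and in particular is not amenable.
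\end{enumerate}
\end{theorem}
\begin{proof}
We use the algebra of Definition~\ref{the_algebra}, for which we have already
seen (1). As $\mc A$ is commutative, all inner derivations into $\mc A'$ are
zero, so (3) follows from Proposition~\ref{derivation}.

For (2), let $\delta:\mc A''\rightarrow E'$ be a weak$^*$-continuous derivation
into a normal dual bimodule. The left and right actions of the identity split
$E'$ into four normal dual bimodules, and a derivation into a summand on which
one of these actions is zero is always inner. So we may assume that $E$ is
unital. Define a bounded map
\[ \Theta:\mc A\proten\mc A\rightarrow E';\quad
\Theta(a\otimes b)=a\cdot\delta(b). \]
With $d_n$ and $w_n$ as in Lemma~\ref{diagonal}, let $\xi_n=\Theta(d_n)$, and let
$\xi$ be a weak$^*$-cluster point of this bounded sequence. As $\Delta(d_n)=1$,
\begin{equation}\label{inner}
\Theta(a\cdot d_n-d_n\cdot a)=a\cdot\xi_n-\xi_n\cdot a-\delta(a)
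\qquad(a\in\mc A).
\end{equation}
For $a\in\Gamma$, the left-hand side is eventually zero. We claim that for $a=z$
it tends weak$^*$ to zero.

Let $x\in E$. By normality, the map $a\mapsto x\cdot a$ is continuous from the
weak$^*$-topology of $\mc A''$ to the weak topology of $E$, and so is weakly
compact. By Lemma~\ref{elements}(2), there is hence a weakly compact operator
$c_0\rightarrow E$ which sends the $n$th unit vector to
$x\cdot2^{-n}\epsilon_n$. This operator is compact, as its adjoint is weakly
compact and $\ell^1$ has the Schur property. Therefore
$\|x\cdot2^{-n}\epsilon_n\|\rightarrow0$, and so
\[ \ip{\Theta(2^{-n}\epsilon_n\cdot w_n)}{x}
=\ip{\Theta(w_n)}{x\cdot2^{-n}\epsilon_n}\rightarrow0. \]
Together with Lemma~\ref{diagonal}(3), this proves the claim.

By (\ref{inner}), the weak$^*$-continuous derivation
$a\mapsto a\cdot\xi-\xi\cdot a-\delta(a)$ vanishes on $\Gamma$ and at $z$, and
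hence also at $z^{-1}$. By Lemma~\ref{elements}(4) it vanishes on $\mc A$, and
so on $\mc A''$. Thus $\delta$ is inner, and $\mc A''$ is Connes-amenable.
The statement about quasi-expectations follows from
\cite[Proposition~6.15]{Daws}.
\end{proof}

So far we have used only that $D$ is bounded. Its weak compactness lets us
extend it to $\mc A''$, and so obtain information about $\mc A''$ itself.
Let $\mc M$ be a unital dual Banach algebra with predual $\mc M_*$.
A \emph{normal virtual diagonal} for $\mc M$ is a bounded functional $N$, on the
space of bounded, separately weak$^*$-continuous bilinear forms on $\mc M$, with
the following two properties. For each such form $V$ and each $a\in\mc M$, it
takes the same value on $(x,y)\mapsto V(ax,y)$ as on $(x,y)\mapsto V(x,ya)$.
For each $\mu\in\mc M_*$, it takes the value $\ip{1}{\mu}$ on
$(x,y)\mapsto\ip{xy}{\mu}$.

\begin{theorem}\label{connes}
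The dual Banach algebra $\mc M=\mc A''$ is a commutative, injective UC-algebra
such that:
\begin{enumerate}
\item some proper weak$^*$-closed subalgebra of $\mc M$ contains every
amenable closed subalgebra of $\mc M$;
\item $\mc M$ has no normal virtual diagonal.
\end{enumerate}
\end{theorem}
\begin{proof}
As $\mc A$ is commutative and Arens regular, $\mc M$ is commutative. It is a
UC-algebra by Proposition~\ref{uc}, and it is injective by Theorem~\ref{main}
and \cite[Theorem~6.13]{Daws}.

As $D$ is weakly compact, $D''$ maps $\mc M$ into $\mc A'$, and the form
$\psi(x,y)=\ip{x}{D''(y)}$ on $\mc M$ is separately weak$^*$-continuous.
The identity
\begin{equation}\label{leibniz}
\psi(x,yw)=\psi(xy,w)+\psi(xw,y)
\end{equation}
holds on $\mc A$, and each of its terms is weak$^*$-continuous in each variable
separately. So it holds on $\mc M$, and $D''$ is a derivation from $\mc M$ into
$\mc A'\subseteq\mc M'$. Its kernel is a weak$^*$-closed subalgebra which does
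not contain $z$. If $\mc B\subseteq\mc M$ is an amenable closed subalgebra, then
the restriction of $D''$ to $\mc B$ is an inner derivation into $\mc M'$. It is
therefore zero, as the left and right actions on $\mc M'$ agree. This shows (1).

For (2), let $V(x,y)=\psi(z^{-1}y,x)$. By (\ref{leibniz}),
\[ V(zx,y)-V(x,yz)=\psi(z^{-1}xy,z)=\ip{xy}{z^{-1}\cdot D(z)}. \]
A normal virtual diagonal would take the value $0$ on the left-hand side, and
the value $\ip{D(z)}{z^{-1}}=i$ on the right-hand side.
\end{proof}

\begin{remark}
Properties (1) and (2) can also be obtained with a separable predual. Let $X$ be
the closed submodule of $\mc A'$ generated by $D(\mc A)$, which is separable.
By \cite[Proposition~2.4]{Daws}, $X'=\mc M/X^\perp$ is a dual Banach algebra, and
it is Connes-amenable, as the quotient map is weak$^*$-continuous. We have
$D''(\mc M)\subseteq X$, and $\psi$ is antisymmetric. So $\psi$ drops to a
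separately weak$^*$-continuous form on $X'$, and the proof above applies to $X'$.
\end{remark}

\begin{remark}
In Theorem~\ref{main}, the uniformly convex space cannot be a Hilbert space.
Indeed, let $\mc B$ be a commutative, closed algebra of Hilbert space operators
with $\mc B''$ Connes-amenable. Let $\pi$ be a bounded representation of $\mc B$
on a Hilbert space $H$, and let $P$ be a projection onto a closed invariant
subspace $K$. Then $\pi$ extends weak$^*$-continuously to $\mc B''$, and
$b\mapsto\pi(b)P-P\pi(b)$ is a derivation into the normal dual bimodule
$\{T\in\mc B(H):T(H)\subseteq K\subseteq\ker T\}$. As it is inner, $K$ has an
invariant complement. Marcoux and Popov \cite{MP} proved that a commutative
operator algebra, all of whose bounded Hilbert space representations have this
property, is similar to a C$^*$-algebra. So $\mc B$ is amenable.
\end{remark}

\section{Amenable subalgebras of the bidual}

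For a C$^*$-algebra, one passes from injectivity of the bidual to amenability in
two steps. One first finds a large amenable subalgebra of the bidual, and then
transfers its amenability to the original algebra. Theorem~\ref{connes} shows
that the first step fails for UC-algebras. We now show that the second step
remains valid for them. From here on, $\mc A$ is a general Banach algebra.

\begin{definition}
A subalgebra $\mc B$ of a dual Banach algebra $\mc M$ is \emph{boundedly
weak$^*$-dense} if every member of $\mc M$ is the weak$^*$-limit of a bounded
net in $\mc B$.
\end{definition}

For a bounded bilinear form $V$ on a Banach space $E$, define its Arens extension
to $E''$ by
\[ V^\sharp(\Phi,\Psi)=\lim_{x\rightarrow\Phi}\ \lim_{y\rightarrow\Psi}V(x,y)
\qquad(\Phi,\Psi\in E''), \]
where $x$ and $y$ run through bounded, weak$^*$-convergent nets in $E$. This has
the same norm as $V$. It is weak$^*$-continuous in $\Phi$, and it is
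weak$^*$-continuous in $\Psi$ when $\Phi\in E$. Gourdeau \cite{Gou} proved that
$\mc A$ is amenable whenever $\mc A''$ is, and the proof of this in \cite{GLW}
uses such extensions. We combine that method with a substitute for the central
projection which Johnson, Kadison and Ringrose \cite{JKR} use to reduce to normal
cohomology.

\begin{theorem}\label{positive}
Let $\mc A$ be a Banach algebra such that $\mc A$ and $\mc A''$ are Arens regular;
for example, let $\mc A$ be any UC-algebra. Then the following are equivalent:
\begin{enumerate}
\item $\mc A$ is amenable;
\item $\mc A''$ has a boundedly weak$^*$-dense, amenable, closed subalgebra.
\end{enumerate}
\end{theorem}
\begin{proof}
UC-algebras satisfy the hypothesis by Proposition~\ref{uc}. If (1) holds, then
(2) holds with the subalgebra $\mc A$, by Goldstine's theorem.

Suppose that $\mc B$ is a subalgebra as in (2). Let $\mc M=\mc A''$ and
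$\mc N=\mc M''$. These are dual Banach algebras, and we regard $\mc M$ as a
subalgebra of $\mc N$ by means of $\kappa_{\mc M}$. We also have the
weak$^*$-continuous homomorphisms
\[ \iota=\kappa_{\mc A}'':\mc M\rightarrow\mc N,\qquad
\rho=\kappa_{\mc A'}':\mc N\rightarrow\mc M. \]
These satisfy $\rho(\iota(x))=\rho(x)=x$ for $x\in\mc M$, and $\iota(a)=a$ for
$a\in\mc A$.

Let $d_\gamma=\sum_jx_j^\gamma\otimes y_j^\gamma$ be an approximate diagonal for
$\mc B$. By passing to a subnet, we may assume that $(d_\gamma)$ converges
weak$^*$ in $(\mc B\proten\mc B)''$, so that all the limits over $\gamma$ below
exist. The weak$^*$-limit of $\Delta(d_\gamma)$ in $\mc M$ acts as an identity on
$\mc B$, and so is an identity $1$ for $\mc M$. Define $q_1,q_2\in\mc N$ as the
weak$^*$-limits
\[ q_1=\lim_\gamma\sum_j\iota(x_j^\gamma)\,y_j^\gamma,\qquad
q_2=\lim_\gamma\sum_jx_j^\gamma\,\iota(y_j^\gamma). \]
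Then $\rho(q_1)=\rho(q_2)=1$. As $b\cdot d_\gamma-d_\gamma\cdot b\rightarrow0$,
we also have
\[ \iota(b)q_1=q_1b,\qquad bq_2=q_2\iota(b)\qquad(b\in\mc B). \]
Given $a\in\mc A$, choose a bounded net $(b_\beta)$ in $\mc B$ which tends
weak$^*$ to $a$ in $\mc M$. We may assume that it also has a weak$^*$-limit $F_a$
in $\mc N$. Now $\iota(b_\beta)\rightarrow\iota(a)=a$ weak$^*$ in $\mc N$, and the
product of $\mc N$ is separately weak$^*$-continuous. Hence
\begin{equation}\label{intertwine}
aq_1=q_1F_a,\qquad F_aq_2=q_2a.
\end{equation}

Let $V\in(\mc A\proten\mc A)'$ be a bounded bilinear form on $\mc A$. Define a
bounded bilinear form $W_V$ on $\mc M$ by
\[ W_V(x,y)=\lim_\gamma\sum_jV^\sharp(xx_j^\gamma,\,y_j^\gamma y)
\qquad(x,y\in\mc M), \]
and define $N\in(\mc A\proten\mc A)''$ by $\ip{N}{V}=W_V^\sharp(q_1,q_2)$.
We shall show that $N$ is a virtual diagonal.

As $(d_\gamma)$ is an approximate diagonal, $W_V(xb,y)=W_V(x,by)$ for
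$x,y\in\mc M$ and $b\in\mc B$. In this identity, take weak$^*$-limits in $\mc N$,
first as $y\rightarrow q_2$, then as $b=b_\beta\rightarrow F_a$, and finally as
$x\rightarrow q_1$. The first argument of $W_V^\sharp$ on the right-hand side
stays in $\mc M$ until the last step, so each limit is justified by the continuity
properties of the Arens extension. We obtain
$W_V^\sharp(q_1F_a,q_2)=W_V^\sharp(q_1,F_aq_2)$. By (\ref{intertwine}), this says
that
\[ W_V^\sharp(aq_1,q_2)=W_V^\sharp(q_1,q_2a)\qquad(a\in\mc A). \]
The module actions on forms are $(V\cdot a)(x,y)=V(ax,y)$ and
$(a\cdot V)(x,y)=V(x,ya)$. They commute with taking Arens extensions, and with the
map $V\mapsto W_V$. So the last display reads
$\ip{N}{V\cdot a}=\ip{N}{a\cdot V}$; that is, $a\cdot N=N\cdot a$.

Finally, let $\mu\in\mc A'$ and $V=\Delta'(\mu)$. Then $V^\sharp(x,y)=\ip{xy}{\mu}$
for $x,y\in\mc M$. As $\Delta(d_\gamma)\rightarrow1$ weak$^*$, also
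$W_V(x,y)=\ip{xy}{\mu}$. Since $\rho$ is weak$^*$-continuous, it follows that
\[ \ip{\Delta''(N)}{\mu}=W_V^\sharp(q_1,q_2)=\ip{\rho(q_1)\rho(q_2)}{\mu}
=\ip{1}{\mu}. \]
Thus $\Delta''(N)=1$, so $N$ is a virtual diagonal, and $\mc A$ is amenable.
\end{proof}

\begin{corollary}\label{invariant}
Let $\mc A$ and $\mc B$ be UC-algebras, and suppose that there is a
weak$^*$-continuous algebra isomorphism between $\mc A''$ and $\mc B''$.
Then $\mc A$ is amenable if and only if $\mc B$ is amenable.
\end{corollary}
\begin{proof}
Such an isomorphism is a homeomorphism for both the norm and the
weak$^*$-topologies, and so preserves condition (2) of Theorem~\ref{positive}.
\end{proof}

\begin{remark}
Let $\mc A$ be a separable C$^*$-algebra with injective bidual. Then $\mc A''$ is
an $\ell^\infty$-sum of injective von Neumann algebras with separable preduals.
By Connes's theorem, each of these has a weak$^*$-dense AF subalgebra. The
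$c_0$-sum of these subalgebras is amenable, and it is boundedly weak$^*$-dense by
Kaplansky's density theorem. So in this case, Theorem~\ref{positive} is the
deduction of Haagerup's theorem from that of Connes. The proof given here does
not use Grothendieck's inequality, which is why it applies beyond C$^*$-algebras.
\end{remark}

Two questions remain. We do not know whether Corollary~\ref{invariant} holds for
all Arens regular algebras; the Arens regularity of $\mc A''$ was needed to obtain
both of the identities (\ref{intertwine}) for the same product on $\mc N$.
Nor do we know whether the uniformly convex space in Theorem~\ref{main} can be
taken to be an $L^p$-space.

\begin{thebibliography}{99}

\bibitem{CSS} Y. Choi, E. Samei, R. Stokke, Extension of derivations, and
Connes-amenability of the enveloping dual Banach algebra,
\emph{Math. Scand.} 117 (2015), 258--303.

\bibitem{Connes1} A. Connes, Classification of injective factors,
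\emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{Connes2} A. Connes, On the cohomology of operator algebras,
\emph{J. Funct. Anal.} 28 (1978), 248--253.

\bibitem{Dales} H.\,G. Dales, \emph{Banach algebras and automatic continuity},
Clarendon Press, Oxford, 2000.

\bibitem{DawsArens} M. Daws, Arens regularity of the algebra of operators on a
Banach space, \emph{Bull. London Math. Soc.} 36 (2004), 493--503.

\bibitem{DawsBidual} M. Daws, Connes-amenability of bidual and weighted semigroup
algebras, \emph{Math. Scand.} 99 (2006), 217--246.

\bibitem{Daws} M. Daws, Dual Banach algebras: representations and injectivity,
\emph{Studia Math.} 178 (2007), 231--275.

\bibitem{Day} M.\,M. Day, Some more uniformly convex spaces,
\emph{Bull. Amer. Math. Soc.} 47 (1941), 504--507.

\bibitem{Eff} E.\,G. Effros, Amenability and virtual diagonals for von Neumann
algebras, \emph{J. Funct. Anal.} 78 (1988), 137--153.

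\bibitem{GLW} F. Ghahramani, R.\,J. Loy, G.\,A. Willis, Amenability and weak
amenability of second conjugate Banach algebras,
\emph{Proc. Amer. Math. Soc.} 124 (1996), 1489--1497.

\bibitem{Gou} F. Gourdeau, Amenability and the second dual of a Banach algebra,
\emph{Studia Math.} 125 (1997), 75--81.

\bibitem{Haa} U. Haagerup, All nuclear C$^*$-algebras are amenable,
\emph{Invent. Math.} 74 (1983), 305--319.

\bibitem{John} B.\,E. Johnson, Approximate diagonals and cohomology of certain
annihilator Banach algebras, \emph{Amer. J. Math.} 94 (1972), 685--698.

\bibitem{JKR} B.\,E. Johnson, R.\,V. Kadison, J.\,R. Ringrose, Cohomology of
operator algebras III: reduction to normal cohomology,
\emph{Bull. Soc. Math. France} 100 (1972), 73--96.

\bibitem{LeM} C. Le Merdy, Representation of a quotient of a subalgebra of $B(X)$,
\emph{Math. Proc. Cambridge Philos. Soc.} 119 (1996), 83--90.

\bibitem{MP} L.\,W. Marcoux, A.\,I. Popov, Abelian, amenable operator algebras are
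similar to C$^*$-algebras, \emph{Duke Math. J.} 165 (2016), 2391--2406.

\bibitem{Rot} O.\,S. Rothaus, On ``bent'' functions,
\emph{J. Combin. Theory Ser. A} 20 (1976), 300--305.

\bibitem{Runde1} V. Runde, Amenability for dual Banach algebras,
\emph{Studia Math.} 148 (2001), 47--66.

\bibitem{RundeBook} V. Runde, \emph{Lectures on amenability}, Lecture Notes in
Mathematics 1774, Springer, Berlin, 2002.

\bibitem{Runde2} V. Runde, A Connes-amenable, dual Banach algebra need not have a
normal, virtual diagonal, \emph{Trans. Amer. Math. Soc.} 358 (2006), 391--402.

\end{thebibliography}

\end{document}
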